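\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exmp}[prop]{Example}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\ad}{\blacktriangleright}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Bb}{\mathcal B}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Uniqueness and positivity of dilations]{Uniqueness and positivity of dilations of partial representations of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

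\begin{abstract}
Alves, Batista and Vercruysse proved that a partial module over a Hopf algebra has exactly one dilation that is both proper and minimal. We show that minimality is automatic for finite dimensional partial modules over any involutory Hopf algebra in characteristic zero, and over any Hopf algebra whose simple comodules have bounded dimension. The same holds for all partial $*$-representations of a compact quantum group on Hilbert spaces. In that case the dilation is moreover unitary, and this property characterizes compact quantum groups among cosemisimple Hopf $*$-algebras. In general, uniqueness fails already for one-dimensional partial modules, even over a cosemisimple Hopf algebra with $S^4=\id$.
\end{abstract}

\maketitle

\section{Introduction}

A partial symmetry is best understood when it can be seen as the visible part of a global one. Two questions then arise: whether such a global object exists, and how far the partial one determines it. For partial actions of groups on unital algebras, the enveloping action is unique whenever it exists \cite{DE}. For partial actions of Hopf algebras it always exists, but uniqueness was obtained in \cite{AB} only under an additional minimality condition. On the side of representations the global object is called a dilation. For groups, dilations go back to the work of F.~Abadie in the setting of operator algebras \cite{Ab1,Ab2}.

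Partial representations of a Hopf algebra $H$ were introduced in \cite{ABV1}. The main theorem of \cite{ABV} states that each partial $H$-module $M$ is the image of a suitable projection $T$ on a global $H$-module $N$. One can take $N$ to be \emph{proper} (generated by $M$) and \emph{minimal} (without nonzero submodules killed by $T$), and the two conditions together determine $N$. This standard dilation was later identified with the globalization of a geometric partial comodule \cite{SV} and, for pointed Hopf algebras with finitely many grouplike elements, with a Hom-object \cite{BHV}. Whether minimality can be omitted is closely tied to the exactness of the dilation functor, a question raised in \cite[Remark 5.3]{ABV}. The theorem is also purely algebraic, and does not say whether a partial representation on a Hilbert space has a dilation on a Hilbert space. Dilations for $C^*$-quantum groups were studied in \cite{KQT}, but for partial coactions on $C^*$-algebras rather than for representations.

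In this article we strengthen the dilation theorem in both respects. We prove that every proper dilation of $M$ is the standard one in each of the following cases:
\begin{enumerate}[(a)]
\item $M$ is finite dimensional, $S^2=\id$ and the base field has characteristic zero;
\item $M$ is finite dimensional and the simple $H$-comodules have bounded dimension;
\item $M$ is a partial $*$-representation on a Hilbert space, of any dimension, and $H$ is a Hopf $*$-algebra whose simple comodules are unitarizable.
\end{enumerate}
No finiteness condition is put on $H$ in (a) or (c). In case (c) we also prove that the standard dilation carries a positive definite invariant inner product. Thus partial $*$-representations of compact quantum groups are automatically completely positive.

One would like to remove all hypotheses on $H$ from (a) and (b). We show that this is impossible. If the Hopf algebra of a bilinear form of rank at least three is cosemisimple and not involutory, then it has a \emph{one-dimensional} partial module with a proper dilation that is not minimal. In particular, $S^2=\id$ cannot be weakened to $S^4=\id$ in (a), and compatibility with the involution cannot be dropped in (c).

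Several of our tools have well-known models. The trace in (a) is adapted from Linchenko's proof that involutory Hopf algebras preserve the radical of a finite dimensional module algebra \cite{Li}. The counting argument in (b) is in the spirit of Skryabin \cite{Sk}, and the estimate in (c) is of Pimsner--Popa type \cite{PP}. The counterexample uses a degenerate case of the blob relations \cite{MS} together with Wenzl's recursion \cite{We}.

The plan is as follows. In Section 2 we recall the dilation theorem and collect some general properties of proper dilations. In Section 3 we prove (a) and (b), and apply them to the dilation functor and to globalizations of partial actions. Section 4 deals with Hilbert spaces. In Section 5 we construct the counterexamples.

We work over a field $k$. The Hopf algebra $H$ has counit $\epsilon$, bijective antipode $S$ and coradical $H_0$. Modules are left modules and comodules are right comodules.

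\section{Proper dilations}

A \emph{partial $H$-module} is a vector space $M$ with a linear map $\pi:H\to\End(M)$ such that $\pi(1)=\id$ and
\begin{align}
\pi(g)\pi(h_{(1)})\pi(S(h_{(2)}))&=\pi(gh_{(1)})\pi(S(h_{(2)})),\label{PR2}\\
\pi(h_{(1)})\pi(S(h_{(2)}))\pi(g)&=\pi(h_{(1)})\pi(S(h_{(2)})g),\label{PR3}
\end{align}
and such that the same identities hold with $S(h_{(1)})\ot h_{(2)}$ in place of $h_{(1)}\ot S(h_{(2)})$. We put $\varepsilon_h=\pi(h_{(1)})\pi(S(h_{(2)}))$.

If $N$ is an $H$-module, we regard the elements of $H$ as operators on $N$. Then $\End(N)$ is an $H$-module algebra under $h\ad a=h_{(1)}aS(h_{(2)})$. A projection $T\in\End(N)$ satisfies the \emph{$c$-condition} if it commutes with all $T_h=h\ad T$. By \cite[Lemma 3.2]{ABV}, it is equivalent to ask that $T$ commutes with all $\tilde T_h=S(h_{(1)})Th_{(2)}$. In this case $M=TN$ is a partial module with $\pi(h)=Th|_M$ \cite[Proposition 3.3]{ABV}, and $(N,T)$ is called a \emph{dilation} of $M$. Note that $T_h|_M=\varepsilon_h$. The dilation is \emph{proper} if $N=HM$, and \emph{minimal} if the submodule
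\[
N^\circ=\{x\in N\mid THx=0\}
\]
is zero. Morphisms between dilations of $M$ are $H$-linear maps that commute with the projections and are the identity on $M$.

\begin{theorem}[{\cite[Theorem 4.3, Propositions 4.5 and 4.7]{ABV}}]\label{th:ABV}
Every partial module $M$ has a proper and minimal dilation $\ol M$, called standard. Any proper dilation $N$ admits a unique morphism onto $\ol M$, which is bijective if and only if $N$ is minimal. The functor $D(M)=\ol M$ preserves monomorphisms and epimorphisms.
\end{theorem}

\begin{defi}
A partial module is \emph{uniquely dilatable} if all its proper dilations are minimal, that is, isomorphic to the standard one.
\end{defi}

It is enough to examine a single dilation. Let $\widehat M$ be the quotient of $H\ot M$ by the $H$-submodule generated by the elements
\begin{equation}\label{rel}
h_{(1)}\ot\pi(S(h_{(2)}))m-1\ot\varepsilon_hm.
\end{equation}

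\begin{lemma}\label{le:univ}
With $T(g\ot m)=1\ot\pi(g)m$, the module $\widehat M$ is a proper dilation of $M$. If it is minimal, then $M$ is uniquely dilatable.
\end{lemma}

\begin{proof}
By \eqref{PR2}, the map $g\ot m\mapsto\pi(g)m$ is well defined on $\widehat M$. Hence $M$ embeds in $\widehat M$ and $T$ is a projection onto it. Using \eqref{PR3} and \eqref{rel} we find
\[
TT_h(g\ot m)=1\ot\varepsilon_h\pi(g)m=h_{(1)}\ot\pi(S(h_{(2)}))\pi(g)m=T_hT(g\ot m).
\]
So $\widehat M$ is a proper dilation. If $N$ is another one, the equality $T_h|_M=\varepsilon_h$ shows that $g\ot m\mapsto gm$ is a surjective morphism $\widehat M\to N$. Its kernel lies in $\widehat M^\circ$, so it is an isomorphism when $\widehat M$ is minimal.
\end{proof}

\begin{lemma}\label{le:perm}
\begin{enumerate}[(i)]
\item A directed union of uniquely dilatable partial submodules is uniquely dilatable.
\item If $0\to M'\to M\to M''\to0$ is exact and $M''$ is uniquely dilatable, then $0\to\ol{M'}\to\ol M\to\ol{M''}\to0$ is exact.
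\end{enumerate}
\end{lemma}

\begin{proof}
If $N$ is a proper dilation of $M$ and $M'\subseteq M$ is a partial submodule, then $T(HM')=M'$. So $HM'$ and $N/HM'$ are proper dilations of $M'$ and $M/M'$. For (i), each element of $N^\circ$ lies in $(HM')^\circ=0$ for some member $M'$ of the union. For (ii), $\ol{M'}$ embeds in $\ol M$ with image $HM'$, and the morphism $\ol M/HM'\to\ol{M''}$ is bijective by hypothesis.
\end{proof}

For the rest of this section, $(N,T)$ is a proper dilation of $M$. Let $B\subseteq\End(N)$ be the unital subalgebra generated by the $T_h$. It is stable under $\ad$, and $T$ is central in it, so $BM\subseteq M$. For $a,b\in B$, $h\in H$ and $m\in M$, the antipode axioms give
\begin{gather}
hm=T_{h_{(1)}}h_{(2)}m,\qquad ah=h_{(2)}\big(S^{-1}(h_{(1)})\ad a\big),\label{move}\\
(h\ad a)b=h_{(1)}\ad\big(a(S(h_{(2)})\ad b)\big),\quad b(h\ad a)=h_{(2)}\ad\big((S^{-1}(h_{(1)})\ad b)a\big).\label{ideal}
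\end{gather}
In particular, $CM$ is a $B$-submodule of $N$ for each subcoalgebra $C\subseteq H$.

Given a finite dimensional comodule $V$ and a $B$-module $Y$, let $F_V(Y)$ be $V\ot Y$ with the action $a(v\ot y)=v_{(0)}\ot(v_{(1)}\ad a)y$. This construction is exact in both variables, and $F_V(F_W(Y))\cong F_{W\ot V}(Y)$. If $u=(u_{ij})$ is the $d\times d$ coefficient matrix of $V$ in some basis, then $F_V(M)$ is the space of columns $M^d\subseteq N^d$, on which $a$ acts by the matrix $(u_{ij}\ad a)=uau^{-1}$. Therefore
\begin{equation}\label{q}
q_V:F_V(M)^d\to N,\qquad q_V(\xi^1,\dots,\xi^d)=\sum_l(u^{-1}\xi^l)_l=\sum_{l,j}S(u_{lj})\xi^l_j,
\end{equation}
is $B$-linear.

\begin{lemma}\label{le:corad}
We have $N=H_0M$. Consequently, each element of $N$ lies in the image of $q_V$ for some finite dimensional semisimple comodule $V$.
\end{lemma}

\begin{proof}
Let $\theta(h)$ be the operator induced by $T_h$ on $N/H_0M$. Then $\theta$ vanishes on $H_0$, so its $(j+1)$-th convolution power vanishes on the $j$-th term of the coradical filtration. But $\theta$ is idempotent, because $T_{h_{(1)}}T_{h_{(2)}}=T_h$. Hence $\theta=0$, and $HM\subseteq H_0M$ by \eqref{move}. The last claim follows since $H_0=S(H_0)$ is spanned by the elements $S(u_{lj})$ for $V$ semisimple.
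\end{proof}

\section{Finite dimensional partial modules}

Our first result holds over every Hopf algebra, with a condition on the partial module that is automatic when $S^2=\id$.

\begin{theorem}\label{th:trace}
Let $(M,\pi)$ be a finite dimensional partial $H$-module with $\pi\circ S^2=\pi$. If the characteristic of $k$ is zero or greater than $\dim M$, then $M$ is uniquely dilatable.
\end{theorem}

\begin{proof}
By Lemma \ref{le:univ} it suffices to treat $N=\widehat M$. Since $\pi\circ S^2=\pi$, the map $g\ot m\mapsto S^2(g)\ot m$ permutes the elements \eqref{rel}. It therefore induces a linear automorphism $\sigma$ of $N$ with
\[
\sigma h=S^2(h)\sigma,\qquad\sigma T=T\sigma=T.
\]
Then $\sigma T_h=T_{S^2(h)}\sigma$, so $\sigma B=B\sigma$.

The ideal $A=TB$ of $B$ is a subalgebra of $\End(M)$. For a finite dimensional subcoalgebra $C$, let $I_C$ be the span of $C\ad A$. By \eqref{ideal}, it is a finite dimensional ideal of $B$. The union $I$ of the $I_C$ is stable under $\ad$ and consists of operators of finite rank. Define $\tau(a)=\tr(\sigma a)$ for $a\in I$. On $A$ this is the trace $\tr_M$ on $M$, and
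\begin{equation}\label{inv}
\tau(h\ad a)=\tr\big(S(h_{(2)})S^2(h_{(1)})\sigma a\big)=\epsilon(h)\tau(a).
\end{equation}

\underline{Step 1}: \emph{$\tau$ vanishes on each nilpotent ideal $J$ of $B$ contained in $I$.} Let $a\in J$. If $\sigma a$ is not nilpotent, there is a finite dimensional subspace $U\neq0$ with $\sigma aU=U$. The $B$-module $W=BU$ is finite dimensional, since it lies in some $CM$. Moreover
\[
W=B\sigma aU=\sigma BaU\subseteq\sigma(JW).
\]
Comparing dimensions gives $JW=W$, which contradicts the nilpotency of $J$. Hence $\sigma a$ is nilpotent and $\tau(a)=0$.

\underline{Step 2}: \emph{put $N_j=H(\rad A)^jM$; then $(\rad I_C)N_j\subseteq N_{j+1}$.} The ideal $J=B(\rad I_C)B\subseteq I_C$ is nilpotent, because $J^3\subseteq I_C(\rad I_C)I_C\subseteq\rad I_C$. For $a\in J$, $h\in H$ and $b\in A$, equations \eqref{ideal}, \eqref{inv} and Step 1 give
\[
\tr_M\big(T(h\ad a)b\big)=\tau\big((h\ad a)b\big)=\tau\big(a(S(h)\ad b)\big)=0.
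\]
By the assumption on the characteristic, an operator on $M$ whose positive powers all have trace zero is nilpotent. Hence $T(h\ad a)A$ is a nil right ideal, and $T(h\ad a)\in\rad A$. For $m\in(\rad A)^jM$, we obtain from \eqref{move} that
\[
ahm=h_{(2)}T\big(S^{-1}(h_{(1)})\ad a\big)m\in N_{j+1}.
\]

\underline{Step 3}: \emph{$N^\circ=0$.} Let $x\in N^\circ$, so that $Ix=0$, and suppose that $x\in N_j$. By \eqref{move}, $x\in I_CN_j$ for some $C$. The semisimple algebra $I_C/\rad I_C$ has a unit, so there is $z\in I_C$ with $(1-z)I_C\subseteq\rad I_C$. By Step 2,
\[
x=(1-z)x\in(\rad I_C)N_j\subseteq N_{j+1}.
\]
Since $N_0=N$ and $N_j=0$ for large $j$, we conclude that $x=0$.
\end{proof}

The next result needs no condition on $S^2$ or on the characteristic.

\begin{theorem}\label{th:bounded}
If the simple $H$-comodules have bounded dimension, then every finite dimensional partial $H$-module is uniquely dilatable.
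\end{theorem}

\begin{proof}
Let $d_0$ be the bound, and suppose that $0\neq x\in N^\circ$ for a proper dilation $N$ of $M$. All $T_h$ kill $x$, so $L=kx$ is a $B$-module. The non-unital algebra generated by the $T_h$ is stable under $\ad$. Hence $F_W(L)\cong L^{\dim W}$ for every finite dimensional comodule $W$.

Write $\nu(Y)$ for the multiplicity of $L$ as a composition factor of $Y$. By Lemma \ref{le:corad}, there are a finite dimensional comodule $V$ and a composition factor $X$ of the $B$-module $M$ with $\nu(F_V(X))\geq1$. Since $T$ acts on $X$ as the identity, $X\not\cong L$. Put
\[
f(W)=\frac{\nu(F_W(X))}{\dim W}\leq\dim X.
\]

Let $W$ be simple. The coevaluation $k\to W\ot W^*$ embeds $X$ in $F_{W^*}(F_W(X))$. So $F_W(X)$ has a composition factor $Y$ such that $X$ is a composition factor of $F_{W^*}(Y)$. Necessarily $Y\not\cong L$, and $\nu(F_VF_{W^*}(Y))\geq1$. Apply $F_VF_{W^*}$ to a composition series of $F_W(X)$. Each factor $L$ produces $\dim V\dim W$ copies of $L$, and $Y$ produces at least one more. For $U=W\ot W^*\ot V$ this gives
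\[
f(U)\geq f(W)+\frac1{d_0^2\dim V}.
\]
Now $f(U)$ is a weighted average of the values of $f$ on the composition factors of $U$, so one of them satisfies the same inequality. By iteration, $f$ is unbounded on simple comodules, a contradiction.
\end{proof}

Call a partial module \emph{locally finite} if it is the union of its finite dimensional partial submodules.

\begin{corollary}\label{co:locfin}
Assume that $S^2=\id$ and $k$ has characteristic zero, or that the simple $H$-comodules have bounded dimension.
\begin{enumerate}[(i)]
\item Every locally finite partial module is uniquely dilatable.
\item The dilation functor preserves each short exact sequence whose last term is locally finite.
\item A symmetric partial action of $H$ on a finite dimensional algebra $R$ has only one globalization up to isomorphism.
\end{enumerate}
\end{corollary}

In (iii), as in \cite[Section 5.2]{ABV}, a globalization is a possibly non-unital $H$-module algebra $R'$ that contains $R$ as an ideal, is generated by it as an $H$-module, and induces the given partial action.

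\begin{proof}
Parts (i) and (ii) follow from the two theorems and Lemma \ref{le:perm}. For (iii), the unit $e$ of $R$ is central in $R'$. Let $T$ be multiplication by $e$. Then $T_h$ is left multiplication by $h\cdot e$, so $(R',T)$ is a proper dilation of $R$. By (i) it is the standard one. The product of $R'$ is determined by the formula $(h\cdot r)y=h_{(1)}\cdot\big(r\,T(S(h_{(2)})\cdot y)\big)$, for $r\in R$ and $y\in R'$.
\end{proof}

\begin{exmp}
In characteristic zero, the corollary applies to all commutative and all cocommutative Hopf algebras, and to all compact quantum groups of Kac type. In any characteristic, it applies to all pointed Hopf algebras and to all Hopf algebras with finite dimensional coradical.
\end{exmp}

\section{Unitary dilations}

In this section $k=\mathbb C$ and $H$ is a Hopf $*$-algebra. A finite dimensional comodule is \emph{unitarizable} if, in some basis, its coefficient matrix $u$ satisfies $S(u_{ij})=u_{ji}^*$, that is, $u^{-1}=u^*$. One calls $H$ a \emph{CQG algebra} if it is spanned by the coefficients of such comodules. These are the Hopf $*$-algebras of compact quantum groups \cite{DK}.

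\begin{defi}
A \emph{partial $*$-representation} is a partial module $(M,\pi)$ in which $M$ is a Hilbert space and the operators $\pi(h)$ are bounded, with $\pi(h^*)=\pi(h)^*$. A dilation $(N,T)$ is \emph{unitary} if $N$ has a positive definite inner product extending that of $M$, for which $T$ is self-adjoint and $h^*$ is adjoint to $h$ for all $h\in H$.
\end{defi}

On a proper dilation $N$ there is only one candidate for this inner product. For $x=\sum_ih_im_i$ and $y=\sum_jg_jm'_j$, put
\begin{equation}\label{form}
\langle x,y\rangle=\sum_{i,j}\langle m_i,\pi(h_i^*g_j)m'_j\rangle=\sum_i\langle m_i,Th_i^*y\rangle=\sum_j\langle Tg_j^*x,m_j'\rangle.
\end{equation}
The last two expressions show that this hermitian form is well defined and that its radical is $N^\circ$. Moreover $\langle hx,y\rangle=\langle x,h^*y\rangle$ and $\langle Tx,y\rangle=\langle Tx,Ty\rangle=\langle x,Ty\rangle$. Only positivity is in question.

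\begin{theorem}\label{th:unitary}
Let $H$ be a Hopf $*$-algebra whose simple comodules are unitarizable, and let $M$ be a partial $*$-representation. Then \eqref{form} is positive definite on every proper dilation of $M$. In particular, $M$ is uniquely dilatable and its standard dilation is unitary.
\end{theorem}

\begin{proof}
Let $N$ be a proper dilation. By Lemma \ref{le:corad}, it suffices to show that the form is positive definite on the image of $q=q_V$, for $V$ semisimple with a unitary $d\times d$ coefficient matrix $u$. The elements $u_{ij}^*=S(u_{ji})$ span the coefficient space of the semisimple comodule $V^*$. This space is therefore also spanned by the entries of a unitary coefficient matrix $v$. Put
\[
w=\sum_iT_{v_{ii}}=\sum_{i,j}v_{ij}Tv_{ij}^*\in B.
\]
This operator is symmetric for the form, and for $y\in N$ we have
\begin{equation}\label{w}
\langle y,wy\rangle=\sum_{i,j}\|Tv_{ij}^*y\|^2\geq0.
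\end{equation}
Each $u_{ij}$ is a linear combination of the $v_{rs}^*$. Hence there is $c>0$ such that $\sum_{i,j}\|Tu_{ij}y\|^2\leq c\langle y,wy\rangle$ for all $y\in N$.

On the Hilbert space $F_V(M)=M^d$, the element $w$ acts as $uwu^*$. This operator is symmetric, and it is bounded because its entries are polynomials in the $\varepsilon_h$. Take $\xi\in M^d$ and put $y=u^*\xi\in N^d$. Then $\xi_i=T\xi_i=\sum_jTu_{ij}y_j$, so
\[
\|\xi\|^2\leq d\sum_{i,j}\|Tu_{ij}y_j\|^2\leq cd\sum_j\langle y_j,wy_j\rangle=cd\,\langle\xi,uwu^*\xi\rangle.
\]
Thus $w$ acts on the Hilbert space $\mathcal K=F_V(M)^d$ as a positive \emph{invertible} operator $W$, and $qW=wq$.

The hermitian form $\beta(\xi,\eta)=\langle q\xi,q\eta\rangle$ on $\mathcal K$ is bounded, by \eqref{q} and \eqref{form}, and $W$ is symmetric for it. So is $W^{1/2}$, being a norm limit of real polynomials in $W$. Given $\xi\in\mathcal K$, put $\eta=W^{-1/2}\xi$. Then
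\[
\beta(\xi,\xi)=\beta(\eta,W\eta)=\langle q\eta,wq\eta\rangle\geq0.
\]
Finally, suppose that $\beta(\xi,\xi)=0$, and put $\zeta=W^{-1}\xi$. By the Cauchy--Schwarz inequality, $\langle q\zeta,wq\zeta\rangle=\beta(\zeta,\xi)=0$. By \eqref{w}, $Tv_{ij}^*q\zeta=0$ for all $i,j$. Hence $q\xi=wq\zeta=0$.
\end{proof}

Among cosemisimple Hopf $*$-algebras, the hypothesis is also necessary.

\begin{theorem}
For a cosemisimple Hopf $*$-algebra $H$, the following are equivalent:
\begin{enumerate}[(i)]
\item $H$ is a CQG algebra;
\item every partial $*$-representation of $H$ has a unitary dilation;
\item every one-dimensional partial $*$-representation of $H$ has a unitary dilation.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{$(i)\Rightarrow(ii)\Rightarrow(iii)$}. This follows from Theorem \ref{th:unitary}.

\underline{$(iii)\Rightarrow(i)$}. Let $\lambda$ be the Haar functional, that is, the projection onto $\mathbb C1$ along the other simple subcoalgebras. It is hermitian and satisfies $\lambda\circ S=\lambda$ and $\lambda(h_{(1)})h_{(2)}=\lambda(h)1=h_{(1)}\lambda(h_{(2)})$. So for $\pi=\lambda$, both sides of each of the four defining identities equal $\lambda(g)\lambda(h)$, and $\lambda$ is a partial $*$-representation on $\mathbb C$. In a unitary dilation we have $\lambda(h^*h)=\|hm\|^2\geq0$, where $m$ is a unit vector of $M=\mathbb C$. The form $(g,h)\mapsto\lambda(g^*h)$ is nondegenerate by the orthogonality relations \cite[Section 11.2]{KS}, so it is positive definite. A Hopf $*$-algebra with a positive definite Haar functional is a CQG algebra \cite[Theorem 3.10]{DK}.
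\end{proof}

We obtain a Hilbert space version of the equivalence of categories in \cite{ABV}. Consider the pairs $(\mathcal K,T)$, where $\mathcal K$ is a Hilbert space with a $*$-representation of $H$, and $T$ is an orthogonal projection that satisfies the $c$-condition and has $HT\mathcal K$ dense. Morphisms are the bounded $H$-linear maps commuting with the projections.

\begin{corollary}
Let $H$ be a CQG algebra. Then $(\mathcal K,T)\mapsto T\mathcal K$ is an equivalence, isometric on morphisms, from this category to that of partial $*$-representations with bounded intertwiners. In particular, every partial $*$-representation extends to a unital completely positive map on the enveloping $C^*$-algebra of $H$.
\end{corollary}

\begin{proof}
Since $H$ is spanned by entries of unitary matrices, it acts by bounded operators on $\ol M$. The completion of $\ol M$ is thus an object that restricts to $M$. Conversely, any $\mathcal K$ is the completion of the proper dilation $HT\mathcal K$, whose inner product is given by \eqref{form}.

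Let $\varphi:M\to M'$ be a bounded intertwiner. Then $\psi=(\|\varphi\|^2-\varphi^*\varphi)^{1/2}$ is an intertwiner as well, and \eqref{form} gives
\[
\|D(\varphi)x\|^2+\|D(\psi)x\|^2=\|\varphi\|^2\|x\|^2.
\]
So $D(\varphi)$ extends to the completions with norm $\|\varphi\|$, and by density it is the only morphism extending $\varphi$. The last claim holds because $\pi$ is a compression of a $*$-representation.
\end{proof}

\section{Proper dilations that are not minimal}

For $E\in GL_n(k)$, let $\Bb(E)$ be the Hopf algebra of the bilinear form $E$ \cite{DVL,Bi}. It is generated by the entries of a matrix $u$ subject to
\[
u^tEu=E,\qquad uE^{-1}u^t=E^{-1},
\]
with $\Delta(u_{ij})=\sum_lu_{il}\ot u_{lj}$ and $S(u)=E^{-1}u^tE$. Put $Q=(E^{-1})^tE$ and $\delta=\tr Q$. Then $S^2(u)=Q^{-1}uQ$.

Define $[0]=0$, $[1]=1$ and $[j+1]=\delta[j]-[j-1]$. We call $E$ \emph{generic} if $[j]\neq0$ for all $j\geq1$. Over an algebraically closed field of characteristic zero, this means that the solutions of $q+q^{-1}=-\delta$ are $\pm1$ or are not roots of unity. For $n\geq2$, this is equivalent to the cosemisimplicity of $\Bb(E)$ \cite[Theorem 1.1 and Section 5]{Bi}.

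\subsection{A natural idempotent}

Let $V=k^n$, with basis $v_1,\dots,v_n$. Define $\cap:V\ot V\to k$ and $\cup:k\to V\ot V$ by
\[
\cap(v_i\ot v_j)=E_{ij},\qquad\cup(1)=\sum_{i,j}(E^{-1})_{ij}v_i\ot v_j.
\]
Then $\cap\cup=\delta$ and $(\cap\ot1)(1\ot\cup)=\id_V=(1\ot\cap)(\cup\ot1)$.

Fix a vector space $X$ and put $X_r=V^{\ot r}\ot X$. Write $\cup_i:X_r\to X_{r+2}$ and $\cap_i:X_{r+2}\to X_r$ for these maps applied in positions $i,i+1$. For $\alpha\in\End(X_{r+1})$, put $\Tr(\alpha)=\cap_1(1_V\ot\alpha)\cup_1\in\End(X_r)$. We have
\[
\Tr(1)=\delta,\qquad\Tr(\cup_1\cap_1)=1,\qquad\Tr\big((1_V\ot\beta)\alpha(1_V\ot\beta')\big)=\beta\Tr(\alpha)\beta'.
\]
In this subsection we assume that $E$ is generic, and that $p\in\End(V\ot X)$ satisfies
\begin{equation}\label{p}
p^2=0,\qquad\Tr(p)=\id_X.
\end{equation}
In terms of the blocks $p_{ij}\in\End(X)$, the second condition reads $\sum_{i,j}p_{ij}Q_{ji}=\id_X$. The model for $p$ is the nilpotent endomorphism of the antidominant projective module in the principal block of the category $\mathcal O$ of $\mathfrak{sl}_2$.

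We let $p$ act on the last two factors of each $X_r$, $r\geq1$. Let $\Cc$ be the $k$-linear category with objects $X_r$, whose morphisms are the linear maps generated by the $\cup_i$, the $\cap_i$ and $p$. It is stable under $1_V\ot-$. We call the maps $\cup_i$ and $p\cup_{r+1}$ from $X_r$ to $X_{r+2}$ \emph{raising}, and the maps $\cap_i$ and $\cap_{r+1}p$ from $X_{r+2}$ to $X_r$ \emph{lowering}.

\begin{lemma}\label{le:raise}
Every morphism $X_0\to X_r$ in $\Cc$ is a linear combination of composites of raising maps. Every morphism $X_r\to X_0$ is a linear combination of composites of lowering maps.
\end{lemma}

\begin{proof}
We show, by induction on the length of a composite of raising maps, that applying $p$ or $\cap_i$ to it gives a combination of such composites. Consider the last raising map, from $X_r$ to $X_{r+2}$. For $p$, we use that $p\cup_j=\cup_jp$ if $j\leq r$, that $p\cup_{r+1}$ is raising, and that $p^2=0$. For $\cap_i$, the map $\cap_i\cup_j$ is a scalar or has the form $\cup_{j'}\cap_{i'}$. The map $\cap_ip\cup_{r+1}$ equals $1$ if $i=r+1$, equals $p$ if $i=r$, and equals $p\cup_{r-1}\cap_i$ if $i<r$. This proves the first statement. The second follows by reading the same relations backwards.
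\end{proof}

Next we define morphisms $f_j\in\End(X_j)$. Put $f_0=1$, $f_1=1$ and
\[
f_2=1-Up-pU+\delta\,pUp,\qquad\text{where } U=\cup_1\cap_1.
\]
In $k[p]/(p^2)$, put $\kappa_2=\delta-2p$ and $\kappa_{j+1}=\delta-\kappa_j^{-1}$. The constant term of $\kappa_j$ is $[j]/[j-1]$, so all $\kappa_j$ are invertible. For $j\geq2$, put
\begin{equation}\label{JW}
f_{j+1}=f_j'-f_j'\cup_1\kappa_j^{-1}\cap_1f_j',\qquad\text{where } f_j'=1_V\ot f_j.
\end{equation}

\begin{lemma}\label{le:JW}
For $j\geq2$, the map $f_j$ is an idempotent commuting with $p$, and
\[
f_j\cup_i=0,\quad\cap_if_j=0,\quad f_jf'_{j-1}=f_j=f'_{j-1}f_j,\quad\Tr(f_j)=\kappa_jf_{j-1}.
\]
\end{lemma}

\begin{proof}
For $j=2$, we have $pf_2=p-pUp=f_2p$. From $\cap_1p\cup_1=1$ we get $f_2\cup_1=0$ and $\cap_1f_2=0$, whence $f_2^2=f_2$. Also $\Tr(f_2)=\delta-2p+\delta p^2=\kappa_2$.

Assume the statement for $j$. All the maps in \eqref{JW} commute with $p$, and $f_{j+1}f_j'=f_{j+1}=f_j'f_{j+1}$. For $i\geq2$, already $f'_j\cup_i=0$ and $\cap_if_j'=0$. Since $\cap_1f_j'\cup_1=\kappa_jf_{j-1}$, we find
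\[
f_{j+1}\cup_1=f_j'\cup_1(1-f_{j-1})=\big(1_V\ot f_j(1-f'_{j-1})\big)\cup_1=0,
\]
and in the same way $\cap_1f_{j+1}=0$. Multiplying \eqref{JW} by $f_{j+1}$ now gives $f_{j+1}^2=f_{j+1}$. Finally, $\Tr(f_{j+1})=\delta f_j-f_j\kappa_j^{-1}f_j=\kappa_{j+1}f_j$.
\end{proof}

\begin{prop}\label{pr:e}
There are idempotents $e_r\in\End(X_r)$ in $\Cc$, with $e_0=1$, such that:
\begin{enumerate}[(i)]
\item $e_s\alpha=\alpha e_r$ for every morphism $\alpha:X_r\to X_s$ in $\Cc$;
\item $e_r$ is a sum of morphisms that factor through $X_0$ in $\Cc$;
\item if $r\geq1$, then $e_r=p\gamma+\gamma p$ for some morphism $\gamma$ in $\Cc$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Cc^0$ be the ideal of $\Cc$ generated by $f_0$, and $\Cc^+$ the ideal generated by the $f_j$ with $j\geq1$. By Lemmas \ref{le:raise} and \ref{le:JW}, $\Cc^0\Cc^+=0=\Cc^+\Cc^0$. We have $f_0'=f_1$ and
\begin{align}
f_1'&=f_2+p\gamma_0+\gamma_0p,\qquad\text{where }\gamma_0=U-\delta Up\in\Cc^0,\label{f1}\\
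f_j'&=f_{j+1}+(f_j'\cup_1\kappa_j^{-1})f_{j-1}(\cap_1f_j')\qquad(j\geq2).\label{fj}
\end{align}
So $\Cc^0+\Cc^+$ is stable under $1_V\ot-$. Since it contains $\id_{X_0}$, we can write $\id_{X_r}=e_r+e_r^+$ with $e_r\in\Cc^0$ and $e_r^+\in\Cc^+$. For any $\alpha:X_r\to X_s$ we then have $e_s\alpha=e_s\alpha e_r=\alpha e_r$. Taking $\alpha=1$ shows that $e_r$ is idempotent, and (i) and (ii) follow.

For (iii), we claim that for $r\geq1$ the identity of $X_r$ is the sum of a morphism $p\gamma+\gamma p$ and of morphisms $\alpha f_j\beta$, where $j\geq1$ and $\alpha,\beta$ commute with $p$. This is clear for $r=1$. It passes from $r$ to $r+1$ by applying $1_V\ot-$ and then \eqref{f1} and \eqref{fj}, since the two outer factors in \eqref{fj} commute with $p$. Multiplying by $e_r$, we get $e_r=p(e_r\gamma)+(e_r\gamma)p$.
\end{proof}

\subsection{The counterexamples}

\begin{prop}\label{pr:counter}
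Let $E$ be generic, and let $p$ satisfy \eqref{p} and $\ker p\neq\im p$ on $V\ot X$. Then some partial $\Bb(E)$-module $M$ is not uniquely dilatable. If $X=k$, we can take $\dim M=1$.
\end{prop}

\begin{proof}
Let $N$ be the quotient of $\bigoplus_rX_r^*\ot X_r$ by the relations $\xi\alpha\ot y=\xi\ot\alpha y$, for all morphisms $\alpha$ in $\Cc$. Write $[\xi,y]$ for the class of $\xi\ot y$. Since $\Cc$ is stable under $1_V\ot-$, we can define
\[
u_{ij}[\xi,y]=[v_i^*\ot\xi,\,v_j\ot y].
\]
This makes $N$ a $\Bb(E)$-module. Indeed,
\begin{align*}
\sum_{i,j}E_{ij}u_{ia}u_{jb}[\xi,y]&=[\xi\cap_1,\,v_a\ot v_b\ot y]=E_{ab}[\xi,y],\\
\sum_{a,b}(E^{-1})_{ab}u_{ia}u_{jb}[\xi,y]&=[v_i^*\ot v_j^*\ot\xi,\,\cup_1y]=(E^{-1})_{ij}[\xi,y].
\end{align*}
Writing $e$ for all the $e_r$, Proposition \ref{pr:e}(i) gives a well-defined projection
\[
T[\xi,y]=[\xi,ey]=[\xi e,y].
\]

We check the $c$-condition. The algebra $\Bb(E)$ is spanned by the monomials $c_{ab}=u_{a_1b_1}\cdots u_{a_sb_s}$, where $a,b$ are multi-indices of the same length $s$. They act by $c_{ab}[\xi,y]=[v_a^*\ot\xi,v_b\ot y]$. Moreover $S(c)=G^{-1}c^tG$, where $G$ is the matrix of the pairing $V^{\ot s}\ot V^{\ot s}\to k$ formed by $s$ nested copies of $\cap$. This pairing, tensored with the identity of $X_r$, belongs to $\Cc$. Hence
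\begin{align*}
\tilde T_{c_{ab}}[\xi,y]&=\sum_{d,i,j}(G^{-1})_{ai}G_{jd}\,[v_j^*\ot v_d^*\ot\xi,\ v_i\ot e(v_b\ot y)]\\
&=[\xi,\ (v_a^*\ot\id)e(v_b\ot y)].
\end{align*}
Thus $\tilde T_{c_{ab}}$ is given by an operation on $y$ alone, while $T$ is given by an operation on $\xi$ alone. So they commute, and $(N,T)$ is a dilation of $M=TN$.

By Proposition \ref{pr:e}(ii), $M$ is the image of $X^*\ot X$. This image generates $N$, so the dilation is proper. The functional $[\xi,y]\mapsto\xi(y)$ is well defined on $N$. In particular, $\dim M=1$ when $X=k$.

Choose $y\in X_1$ in $\ker p$ but not in $\im p$, and $\xi\in X_1^*$ with $\xi p=0$ and $\xi(y)=1$. Then $x=[\xi,y]\neq0$. Each $c_{ab}x$ has the form $[\xi',y']$ with $\xi'p=0$ and $py'=0$. By Proposition \ref{pr:e}(iii),
\[
Tc_{ab}x=[\xi',(p\gamma+\gamma p)y']=[\xi'p,\gamma y']=0.
\]
So $x\in N^\circ$, and $N$ is not minimal.
\end{proof}

\begin{theorem}\label{th:dich}
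Let $k$ have characteristic zero, and let $E\in GL_n(k)$ be generic with $n\geq3$. For $H=\Bb(E)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $S^2=\id$;
\item every locally finite partial $H$-module is uniquely dilatable;
\item every one-dimensional partial $H$-module is uniquely dilatable.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{$(i)\Rightarrow(ii)\Rightarrow(iii)$}. This follows from Corollary \ref{co:locfin}.

\underline{$(iii)\Rightarrow(i)$}. If $S^2\neq\id$, then $Q$ is not scalar. Choose $v\in V$ with $Qv\notin kv$, and $\eta\in V^*$ with $\eta(v)=0$ and $\eta(Qv)=1$. Take $X=k$ and $p=\eta(-)v$. Then $p^2=0$, $\Tr(p)=\tr(pQ)=1$, and $\ker p/\im p$ has dimension $n-2>0$. Proposition \ref{pr:counter} now contradicts (iii).
\end{proof}

We close with three examples which show the role of the hypotheses in Sections 3 and 4. We write $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

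\begin{exmp}
Let $k=\mathbb C$ and $E=I_4\oplus J$. Then $Q=I_4\oplus(-I_2)$, $\delta=2$ and $[j]=j$. So $\Bb(E)$ is cosemisimple and satisfies $S^4=\id\neq S^2$. By Theorem \ref{th:dich}, it has a one-dimensional partial module that is not uniquely dilatable. Hence $S^2$ cannot be replaced by $S^4$ in Theorem \ref{th:trace}.
\end{exmp}

\begin{exmp}
Let $k=\mathbb C$ and $E=\left(\begin{smallmatrix}0&t\\t^{-1}&0\end{smallmatrix}\right)\oplus(1)$, with $t>1$ real. Then $\Bb(E)$ is the CQG algebra of a free orthogonal quantum group \cite{Ba}, and $Q$ has eigenvalues $t^{-2},t^2,1$. By Theorem \ref{th:unitary}, all its partial $*$-representations are uniquely dilatable. By Theorem \ref{th:dich}, some one-dimensional partial module is not.
\end{exmp}

\begin{exmp}
Let $k$ have characteristic zero and $E=J$, so that $\Bb(E)=\mathcal O(SL_2)$, $Q=-I_2$ and $[j]=\pm j$. Take $X=k[t]$, $\partial=d/dt$ and
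\[
p=\begin{pmatrix}t\\1\end{pmatrix}\partial\begin{pmatrix}1&-t\end{pmatrix}\in\End(X^2).
\]
Then $p^2=0$ and $\Tr(p)=\partial t-t\partial=1$. The vector $(1,0)$ lies in $\ker p$ but not in $\im p$. By Proposition \ref{pr:counter}, local finiteness cannot be dropped from Corollary \ref{co:locfin}(i) for involutory Hopf algebras.
\end{exmp}

\begin{remark}
Two cases are left open by our arguments. We have not determined whether Theorem \ref{th:trace} remains true when the characteristic is positive and at most $\dim M$, nor whether Theorem \ref{th:bounded} extends to partial modules that are not locally finite.
\end{remark}

\end{document}
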